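\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\nn}{\mathbf n}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Sharp escape asymptotics for stochastic limit cycle oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the time at which a limit cycle oscillator in $\R^d$, driven by Gaussian noise of variance $\epsilon$, first leaves a tube of radius $a$ about its cycle. The probability of staying in the tube until time $T$ is $\exp\{-(1+O(\epsilon/a^2))\Lambda T\}$, where the rate $\Lambda$, prefactor included, is an explicit integral over the surface of the tube. The estimate is uniform over radii from a large multiple of $\sqrt\epsilon$ up to a fixed constant, and over all times beyond a transient that is polynomial in $a^2/\epsilon$. The order of the error is optimal. We also obtain the mean escape time and the law of the phase and amplitude at escape. The noise may be multiplicative and degenerate, provided that it controls the linearized transverse dynamics, and the Floquet multipliers may be complex. This replaces the exponential upper bound of Bressloff and MacLaurin by an asymptotic equality.
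\end{abstract}

\noindent\textbf{Key words.} stochastic oscillators, exit problem, Eyring--Kramers formula, degenerate noise

\noindent\textbf{AMS subject classifications.} 60H10, 60F10, 60J60, 34C15

\section{Introduction}

An amplitude-phase description of a noisy oscillator is meaningful only while the trajectory stays close to the deterministic cycle, and it is natural to ask how long this lasts. Consider the Ito stochastic differential equation (SDE) on $\R^d$, $d\ge2$,
\begin{equation}\label{sde}
du_t=F(u_t)\,dt+\sqrt\epsilon\,G(u_t)\,dW_t,\qquad \E[W_tW_t^\top]=tQ .
\end{equation}
Suppose that for $\epsilon=0$ there is a linearly stable limit cycle $u=\Phi(\omega_0t)$, where $\Phi$ has minimal period $2\pi$. Bressloff and MacLaurin \cite{BM} defined a phase $\beta_t$ by projecting $u_t$ onto the cycle in a weighted norm $\norm{\cdot}_\theta$. Their main theorem concerns the escape time
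\begin{equation}\label{tau}
\tau_a=\inf\big\{t\ge0:\norm{u_t-\Phi(\beta_t)}_{\beta_t}\ge a\big\}.
\end{equation}
It bounds $\PP(\tau_a\le T)$ by a hitting probability for a scalar Ornstein--Uhlenbeck process, whose hitting rate is of exponential order $\exp(-ba^2/4\lambda\epsilon)$. Here $b$ is the slowest transverse decay rate and $\lambda$ is an upper bound on the noise intensity. Such a comparison ignores the direction of the noise, its variation around the cycle, and the nonlinearity of $F$. All three affect the true exponent.

In this paper we compute $\PP(\tau_a\le T)$ asymptotically. With $\delta=\epsilon/a^2$, we show that for a trajectory started near the cycle
\[
\PP(\tau_a>T)=\exp\big\{-(1+O(\delta))\Lambda T\big\},\qquad T\ge\delta^{-m},
\]
where $m$ is a constant and $\Lambda$ is given by \eqref{Lambda}. The only small parameter is $\delta$. A single statement therefore covers tubes just wider than the Gaussian fluctuations, tubes of radius $\epsilon^\rho$ with $0<\rho<1/2$, and tubes of fixed small radius.

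There are two main obstacles. The first is that the noise may be degenerate, as it is when only one variable of a neuron model is forced, so elliptic estimates are unavailable. We use instead an exact identity for the killed process, into which we insert an approximate stationary density corrected to vanish on the boundary. The second is that the phase is neutral. It needs a time of order $1/\epsilon$ to mix, if it mixes at all, and for thin tubes escape happens much sooner. We therefore compare two trajectories at different times, chosen so that their phases agree.

We close this section with a review of earlier work. The amplitude-phase equations are set up in \S2, and the rate $\Lambda$ is constructed in \S3. The main theorem and its consequences are stated in \S4 and proved in the appendices.

\subsection{Concentration bounds}

Giacomin, Poquet and Shapira \cite{GPS} proved that the trajectory stays near the cycle for exponentially long times, and used this to describe the long-time drift and diffusion of the phase. Bounds of the form $\PP(\tau_a\le T)\le CT\exp(-ca^2/\epsilon)$ have since been obtained or used for reaction networks \cite{BM2} and for spatially extended systems \cite{M23,AM}. These works do not identify the best constant $c$. For slow-fast systems, Berglund and Gentz \cite{BG06} showed that nearly optimal exponents result from adapting the tube to the covariance of the linearized process. For scalar Gaussian processes with periodic covariance, exact tail asymptotics of the maximum go back to Konstant and Piterbarg \cite{KP}.

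\subsection{Large deviations and flux formulas}

For a fixed domain and nondegenerate noise, Freidlin--Wentzell theory \cite{FW} gives the limit of $\epsilon\log\E\tau$, and Day \cite{Day83} proved that the exit time from the neighborhood of an equilibrium is asymptotically exponential. Formal expressions for the prefactor, as a boundary flux of a WKB density, are due to Matkowsky and Schuss \cite{MS}; see also \cite{BR}. The use of the stationary density to determine the exit law was made rigorous by Kamin \cite{Kamin} and Day \cite{Day84}. The WKB approximation near a limit cycle is studied in \cite{LYZ,CQ}. Passage through an unstable periodic orbit in the plane, which is a different problem, is analyzed in \cite{BG14}.

The closest rigorous result that we know is that of Le Peutrec, Michel and Nectoux \cite{LMN}. They obtain the prefactor of the mean exit time, and a full expansion, for irreversible diffusions whose stationary density is not explicit. They assume additive isotropic noise, a point attractor, a fixed domain, and nondegenerate minima of the quasipotential on the boundary. Here the attractor is a cycle, the noise may be degenerate, the domain may shrink with $\epsilon$, and nothing is assumed about the boundary minima. On the other hand, we treat only tubes into which the drift points. To our knowledge, the prefactor has not previously been established for escape from such a tube about a general limit cycle, even with nondegenerate noise and fixed radius.

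\section{Amplitude-phase equations}

Except in Proposition \ref{prop:any}, we assume that $F$, $G$ and the frame $P$ below are $C^\infty$ near the cycle. We write $n=d-1$ and $\Sc=\R/2\pi\mathbb Z$. Positive constants $c,C$, and the constants implied by $O(\cdot)$, depend only on $F,G,Q,P$.

\subsection{Moving frame and weighted norm}

Let $P(\theta)=(\Phi'(\theta)\,|\,N(\theta))$ be an invertible $2\pi$-periodic matrix, with $N(\theta)\in\R^{d\times n}$. As in \cite{BM}, put $\langle u,v\rangle_\theta=P^{-1}(\theta)u\cdot P^{-1}(\theta)v$ and define the phase by $\langle u_t-\Phi(\beta_t),\Phi'(\beta_t)\rangle_{\beta_t}=0$. Equivalently,
\[
u_t=\Phi(\beta_t)+N(\beta_t)w_t,\qquad w_t\in\R^n,\qquad \norm{u_t-\Phi(\beta_t)}_{\beta_t}=|w_t| .
\]
The map $\Psi(\theta,w)=\Phi(\theta)+N(\theta)w$ is a diffeomorphism for $|w|\le a_1$, where $a_1\le1$ is a small constant that we reduce when necessary. By Ito's lemma, $X_t=(\beta_t,w_t)$ satisfies
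\begin{equation}\label{X}
dX_t=(f+\epsilon g)(X_t)\,dt+\sqrt\epsilon\,\bar G(X_t)\,dB_t ,
\end{equation}
where $B$ is a standard Brownian motion and
\[
f=(\nabla\Psi^{-1})F,\qquad \bar G=(\nabla\Psi^{-1})GQ^{1/2},\qquad g_i=\tfrac12\,GQG^\top\!:\nabla^2(\Psi^{-1})_i .
\]
Set $D=\bar G\bar G^\top$. The generator is $L=(f+\epsilon g)\cdot\nabla+\frac\epsilon2D:\nabla^2$, and $L^*$ denotes its adjoint with respect to $d\theta\,dw$. The time $\tau_a$ is the exit time of $X$ from the tube $\U_a=\Sc\times\{|w|<a\}$.

We use subscripts $\theta$ and $\perp$ for phase and transverse components, and write $D_\perp$ for the transverse block of $D$. Linearization about the cycle gives
\[
f_\theta=\omega_0+O(|w|),\qquad f_\perp=A(\theta)w+O(|w|^2),
\]
where $A$ is the transverse block of $P^{-1}(\nabla F(\Phi)P-\omega_0P')$. Our first hypothesis is
\begin{itemize}
\item[(H1)] There is $b>0$ such that $w\cdot A(\theta)w\le-b|w|^2$ for all $\theta,w$.
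\end{itemize}
Reducing $a_1$, we then have $w\cdot f_\perp\le-\frac b2|w|^2$ for $|w|\le a_1$.

The Floquet frame of \cite{BM} satisfies (H1), since there $A$ is the diagonal matrix of transverse exponents. In fact every linearly stable cycle has a frame satisfying (H1). The normal bundle of the cycle is orientable, so some periodic frame $N_0$ exists. If $A_0$ is the associated matrix and $M$ is the positive periodic solution of $\omega_0M'+A_0^\top M+MA_0=-I$, then $N=N_0M^{-1/2}$ has the required property.

\subsection{Transverse covariance}

Let $\Xi(\theta,t)$ be the propagator of $\dot w=Aw$ along the cycle from phase $\theta-\omega_0t$ to phase $\theta$, so that $\norm{\Xi(\theta,t)}\le e^{-bt}$. The matrix
\begin{equation}\label{Sigma}
\Sigma(\theta)=\int_0^\infty\Xi(\theta,t)D_\perp(\theta-\omega_0t,0)\,\Xi(\theta,t)^\top dt
\end{equation}
is the periodic solution of
\begin{equation}\label{lyap}
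\omega_0\Sigma'=A\Sigma+\Sigma A^\top+D_\perp(\theta,0).
\end{equation}
Denote its eigenvalues by $\sigma_1(\theta)\ge\dots\ge\sigma_n(\theta)$, and put $\sigma_*=\max_\theta\sigma_1(\theta)$. Our second hypothesis is
\begin{itemize}
\item[(H2)] $\Sigma(\theta)$ is positive definite for one, and hence every, $\theta$.
\end{itemize}
This says that the linearized transverse dynamics is controllable by the noise. It holds if $GQG^\top$ is nonsingular at a single point of the cycle, and it can hold with one scalar noise in any dimension. For $d=2$ it fails only if the noise is tangent to the cycle everywhere. No noise is required in the phase direction.

\section{Weak noise limit}

In this section we construct an approximate stationary density, assuming (H1) and (H2). The construction is the usual WKB one (compare \cite{LYZ,CQ}). We give the details because we need it to high order and for degenerate $D$. Write $x=(\theta,w)$ and $H(x,p)=f\cdot p+\frac12p\cdot Dp$. For smooth $S$ and $\phi$, direct differentiation gives
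\begin{align}
e^{-S/\epsilon}L(\phi e^{S/\epsilon})&=\epsilon^{-1}H(x,\nabla S)\phi+(f+D\nabla S+\epsilon g)\cdot\nabla\phi\nonumber\\
&\qquad+\big(g\cdot\nabla S+\tfrac12D:\nabla^2S\big)\phi+\tfrac\epsilon2D:\nabla^2\phi,\label{conj}\\
e^{S/\epsilon}L^*(\phi e^{-S/\epsilon})&=\epsilon^{-1}H(x,\nabla S)\phi-\mathcal T_S\phi+\epsilon\mathcal R\phi,\label{conj*}
\end{align}
where $\mathcal R\phi=\frac12\sum_{i,j}\partial_i\partial_j(D_{ij}\phi)-\dv(g\phi)$ and
\[
\mathcal T_S\phi=(f+D\nabla S)\cdot\nabla\phi+\mathfrak c_S\phi,\qquad
\mathfrak c_S=\dv f+\tfrac12D:\nabla^2S+(\dv D-g)\cdot\nabla S .
\]

\subsection{Quasipotential and prefactor}

\begin{lemma}\label{lem:V}
Near the cycle there is a unique smooth function $V$ such that
\begin{equation}\label{HJ}
H(x,\nabla V)=0,\qquad V(\theta,w)=\tfrac12w\cdot\Sigma^{-1}(\theta)w+O(|w|^3).
\end{equation}
The vector field $Y=f+D\nabla V$ and the function $U=|\Sigma^{-1}(\theta)w|^2$ satisfy $Y\cdot\nabla U\ge bU$ near the cycle.
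\end{lemma}

\begin{proof}
The curve $\{w=0,\,p=0\}$ is a periodic orbit of the Hamiltonian $H$, and $\partial H/\partial p_\theta=\omega_0$ on it. Near this orbit we can solve $H=0$ for $p_\theta$ and use $\theta$ as time. The resulting periodic system for $(w,p_\perp)$ has linearization
\[
\omega_0w'=Aw+D_\perp(\theta,0)p_\perp,\qquad \omega_0p_\perp'=-A^\top p_\perp .
\]
By (H1) and \eqref{lyap} it is hyperbolic, with stable bundle $\{p_\perp=0\}$ and unstable bundle $\{w=\Sigma p_\perp\}$. The unstable manifold theorem \cite{HPS} gives a smooth $d$-dimensional invariant manifold in $\{H=0\}$, tangent to the unstable bundle. By (H2) it is a graph over $x$, on which $p_\perp=\Sigma^{-1}w+O(|w|^2)$ and $p_\theta=O(|w|^2)$.

The symplectic form vanishes on this manifold. Indeed, it is preserved by the flow, vectors tangent to the manifold in a section of constant $\theta$ contract in backward time, and the direction of the flow is symplectically orthogonal to $\{H=0\}$. Hence $p\cdot dx$ is closed on the graph. It vanishes on the cycle, onto which the tube retracts, so it equals $dV$ with $V$ as in \eqref{HJ}.

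For any solution of \eqref{HJ} we have $Y_\theta=\omega_0+O(|w|)$ and $Y_\perp=(A+D_\perp\Sigma^{-1})w+O(|w|^2)$. With $p=\Sigma^{-1}w$, equation \eqref{lyap} gives $Y\cdot\nabla p=-A^\top p+O(|w|^2)$. Thus $Y\cdot\nabla U\ge2bU-O(|w|^3)\ge bU$. In particular the backward flow of $Y$ converges to the cycle. The graph of $\nabla V$ therefore lies in the unstable manifold, which proves uniqueness.
\end{proof}

The function $V$ is the local quasipotential of the cycle, although we shall not use this interpretation. From now on $\mathcal T=\mathcal T_V$.

\begin{lemma}\label{lem:K}
Near the cycle there is a unique smooth function $K=K_0>0$ such that
\begin{equation}\label{K}
\mathcal TK=0,\qquad K(\theta,0)=\frac1{2\pi\sqrt{\det\Sigma(\theta)}}.
\end{equation}
On the same neighborhood there are smooth functions $K_1,K_2,\dots$ with $\mathcal TK_{j+1}=\mathcal RK_j$.
\end{lemma}

\begin{proof}
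We work on a small sublevel set of $U$, which is invariant under the backward flow of $Y$. We first show that $Y\cdot\nabla h=\phi$ has a smooth solution whenever $\int_0^{2\pi}\phi(\theta,0)\,d\theta=0$. Write $\phi/Y_\theta=\phi_0(\theta)+\phi_1(\theta,w)$ with $\phi_1(\theta,0)=0$. Let $\mathsf w_s$ solve $\partial_s\mathsf w_s=(Y_\perp/Y_\theta)(\theta+s,\mathsf w_s)$ with $\mathsf w_0=w$, and put
\[
h(\theta,w)=\int_0^\theta\phi_0(s)\,ds+\int_{-\infty}^0\phi_1(\theta+s,\mathsf w_s)\,ds .
\]
The first term is periodic. As $s\to-\infty$, $\mathsf w_s$ decays exponentially, and by induction so does each of its derivatives in $(\theta,w)$. Indeed, each derivative solves a linear equation that is exponentially stable in backward time, and each forcing term contains $\mathsf w_s$ or a lower derivative as a factor, because $Y_\perp(\theta,0)=0$. So $h$ is a smooth solution.

On the cycle, \eqref{lyap} gives $\mathfrak c_V=\tr A+\frac12\tr(D_\perp\Sigma^{-1})=\frac{\omega_0}2(\log\det\Sigma)'$. We may thus solve $Y\cdot\nabla h=-\mathfrak c_V$, and a constant multiple of $e^h$ satisfies \eqref{K}. The ratio of two solutions is constant along the flow of $Y$, which gives uniqueness.

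Given $K_0,\dots,K_j$, we seek $K_{j+1}=Kh$ with $Y\cdot\nabla h=\mathcal RK_j/K$. By \eqref{conj*},
\begin{equation}\label{resid}
L^*\Big(e^{-V/\epsilon}\sum_{i\le j}\epsilon^iK_i\Big)=\epsilon^{j+1}e^{-V/\epsilon}\,\mathcal RK_j .
\end{equation}
Integrate this over a fixed small tube. The left side gives an exponentially small boundary term. Laplace's method applied to the right side then forces $\int_0^{2\pi}\mathcal RK_j(\theta,0)\sqrt{\det\Sigma}\,d\theta=0$, which is the solvability condition.
\end{proof}

\subsection{The escape rate}

We define the escape rate by
\begin{equation}\label{Lambda}
\Lambda=\frac1{(2\pi\epsilon)^{n/2}}\int_0^{2\pi}\!\!\int_{|w|=a}\frac{|w\cdot f_\perp(\theta,w)|}{a}\,K(\theta,w)\,e^{-V(\theta,w)/\epsilon}\,dS(w)\,d\theta ,
\end{equation}
where $dS$ is counting measure if $n=1$. Let $\nu$ be the probability measure on $\partial\U_a$ whose density is proportional to the integrand, and let $V_a=\min_{\partial\U_a}V$.

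To make estimates uniform in $a$, we set $w=az$ and $\delta=\epsilon/a^2$. The tube becomes $\Omega=\Sc\times\{|z|<1\}$, and
\begin{equation}\label{scaled}
L=(\tilde f+\delta\tilde g)\cdot\nabla+\tfrac\delta2\tilde D:\nabla^2,\qquad V/\epsilon=\tilde V/\delta .
\end{equation}
Here $\tilde f=(f_\theta,f_\perp/a)$, $\tilde g=(a^2g_\theta,ag_\perp)$, $\tilde D=\mathrm{diag}(a,I)\,D\,\mathrm{diag}(a,I)$ and $\tilde V=V/a^2$, all evaluated at $(\theta,az)$. These functions are jointly smooth in $(a,\theta,z)\in[0,a_1]\times\bar\Omega$, \emph{including at $a=0$}, and $\tilde f\cdot\nabla\tilde V+\frac12\nabla\tilde V\cdot\tilde D\nabla\tilde V=0$. With $\nn$ the outward normal, we have $\tilde f\cdot\nn\le-b/2$ on $\partial\Omega$ and
\begin{equation}\label{Lambda2}
\Lambda=(2\pi\delta)^{-n/2}\int_{\partial\Omega}|\tilde f\cdot\nn|\,K(\theta,az)\,e^{-\tilde V/\delta}\,dS .
\end{equation}
The manifold $\partial\Omega$ has dimension $n$. On a ball of radius $\sqrt\delta$ about a minimizer, $\tilde V|_{\partial\Omega}$ exceeds its minimum by $O(\delta)$. Hence for $\delta\le1$
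\begin{equation}\label{size}
c\,e^{-V_a/\epsilon}\le\Lambda\le C\delta^{-n/2}e^{-V_a/\epsilon},\qquad V_a=\frac{a^2}{2\sigma_*}\big(1+O(a)\big).
\end{equation}

\section{Sharp asymptotics for the growth of the weighted amplitude}

We can now state the main result. Note that $\{\tau_a\le T\}$ is the event that the weighted amplitude $\norm{u_s-\Phi(\beta_s)}_{\beta_s}$ reaches $a$ during $[0,T]$.

\begin{theorem}\label{thm}
Assume (H1) and (H2). There are positive constants $a_0,\delta_0,m,c,C$ such that the following holds whenever
\[
0<a\le a_0,\qquad \delta=\epsilon/a^2\le\delta_0,\qquad \norm{u_0-\Phi(\beta_0)}_{\beta_0}\le a/2 .
\]
\begin{itemize}
\item[(i)] There is $q\in[0,e^{-c/\delta}]$, independent of $T$, such that for every $T\ge\delta^{-m}$
\begin{equation}\label{main}
\PP(\tau_a\le T)=1-(1-q)\exp\big\{-(1+\mathcal E_T)\Lambda T\big\},\qquad|\mathcal E_T|\le C\delta .
\end{equation}
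If $\norm{u_0-\Phi(\beta_0)}_{\beta_0}\le\sqrt\epsilon$, then one may take $q=0$.
\item[(ii)] The mean escape time satisfies $|\Lambda\,\E\tau_a-1|\le C\delta$.
\item[(iii)] For $T=0$ and for every $T\ge\delta^{-m}$, and for every Borel set $E\subset\partial\U_a$,
\[
\big|\PP\big((\beta_{\tau_a},w_{\tau_a})\in E\,\big|\,\tau_a>T\big)-\nu(E)\big|\le C\sqrt\delta .
\]
\end{itemize}
\end{theorem}

The number $q$ accounts for escape during the initial relaxation towards the cycle. When $q=0$, equation \eqref{main} gives $\PP(\tau_a\le T)=(1+O(\delta))(1-e^{-\Lambda T})$. The \emph{relative} error is thus small even when escape is exponentially unlikely.

\begin{rem}
If $\lambda\ge\max_\theta\norm{D_\perp(\theta,0)}$, as is the case for the constant $\lambda$ of \cite{BM}, then \eqref{Sigma} gives $\sigma_*\le\lambda/2b$. By \eqref{size}, the true exponent $V_a/\epsilon$ is at least $(1-O(a))\,ba^2/\lambda\epsilon$. This is four times the exponent in \cite[Theorem 4.1]{BM}. It is remarked there that the factor of four can be removed in the limit, but the remaining gap can still be arbitrarily large. For example, if $A=\mathrm{diag}(-b,-b')$ and $D_\perp=\mathrm{diag}(\lambda b/b',\lambda)$ with $b'>b$, then $\sigma_*=\lambda/2b'$, and the true exponent is larger by a further factor $b'/b$.
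\end{rem}

\begin{rem}
The error $O(\delta)$ cannot be improved. Take $u=(1+w)(\cos\theta,\sin\theta)$ with $d\theta=\omega_0dt$, $dw=-bw\,dt+\sqrt{\lambda\epsilon}\,dB$ and $w_0=0$, and put $y^2=b/\lambda\delta$. Then $\Lambda=2b\pi^{-1/2}ye^{-y^2}$ and $\E\tau_a=b^{-1}\sqrt\pi\int_0^ye^{s^2}\mathrm{erf}(s)\,ds$. Hence $\Lambda\,\E\tau_a=1+\lambda\delta/2b+O(\delta^2)$.
\end{rem}

For thin tubes, $\Lambda$ can be computed from the linearization alone. When there is a single most vulnerable phase, the integral can be evaluated for all radii.

\begin{corollary}\label{cor}
Let $a$ and $\delta$ be as in Theorem \ref{thm}.
\begin{itemize}
\item[(i)] If $a^3\le\epsilon$, then
\[
\Lambda=\frac{1+O(a^3/\epsilon)}{2\pi(2\pi\delta)^{n/2}}\int_0^{2\pi}\!\!\int_{|z|=1}\frac{|z\cdot A(\theta)z|}{\sqrt{\det\Sigma(\theta)}}\exp\Big(-\frac{z\cdot\Sigma^{-1}(\theta)z}{2\delta}\Big)dS(z)\,d\theta .
\]
\item[(ii)] Suppose that $\sigma_1$ attains its maximum at a single phase $\theta_*$, that it is a simple eigenvalue there with unit eigenvector $e$, and that $\sigma_1''(\theta_*)<0$. Then, for $a_0$ small enough, $V|_{\partial\U_a}$ has nondegenerate local minima near $(\theta_*,\pm ae)$, with values $V_\pm(a)$, and
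\[
\Lambda=(1+O(\delta))\sum_\pm\mathcal A_\pm(a)\,e^{-V_\pm(a)/\epsilon}.
\]
The functions $\mathcal A_\pm$ are smooth and positive on $[0,a_0]$, and
\[
\mathcal A_\pm(0)=\frac{|e\cdot A(\theta_*)e|}{2\pi}\sqrt{\frac{2\sigma_*}{|\sigma_1''(\theta_*)|}}\;\prod_{j=2}^n\Big(1-\frac{\sigma_j(\theta_*)}{\sigma_*}\Big)^{-1/2}.
\]
\end{itemize}
\end{corollary}

Theorem \ref{thm} assumes smoothness and (H2), which \cite{BM} does not. Without these assumptions, the exponent $a^2/2\sigma_*\epsilon$ is still available as an upper bound. The proof uses the covariance-adapted norm of \cite{BG06}.

\begin{proposition}\label{prop:any}
Assume only that $F$ and $P$ are $C^2$, that $G$ is Lipschitz, and that (H1) holds. For every $\gamma>0$ there are $a_\gamma,C_\gamma>0$ such that for all $|w_0|<a\le a_\gamma$ and all $\epsilon,T>0$,
\[
\PP(\tau_a\le T)\le\big(e^{C_\gamma|w_0|^2/\epsilon}+C_\gamma T\big)\exp\Big(-\frac{a^2}{2(\sigma_*+\gamma)\epsilon}\Big).
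\]
\end{proposition}

\section{Discussion and future work}

We have shown that escape from a tube about a stable limit cycle is asymptotically memoryless, with a rate that can be computed from the Hamilton--Jacobi equation \eqref{HJ} and the transport equation \eqref{K}. For $\sqrt\epsilon\ll a\ll\epsilon^{1/3}$, it suffices to solve the periodic Lyapunov equation \eqref{lyap}. The theorem therefore gives the time for which a phase reduction that requires amplitude below $a$ remains valid, and the phase at which it is likely to fail.

Several questions remain. Our constants depend on the oscillator, so the theorem says nothing about the limit $b\to\infty$ at fixed $\epsilon$, which is also discussed in \cite{BM}. We have not tried to optimize the transient $\delta^{-m}$, and we expect that its effect on \eqref{main} is only a shift in $T$ of order $\log(1/\delta)$. Finally, we do not know the prefactor when (H2) fails, or for tubes so wide that $V$ ceases to be smooth.

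\appendix
\section{Proof of Theorem \ref{thm}}

We write $\tau=\tau_a$, and $\PP_\mu$ for the law of $X$ with initial distribution $\mu$. Throughout, $a_0<a_1/2$ and $\delta_0$ are sufficiently small. Note that $\epsilon\le\delta$. The proof rests on three lemmas, which are proved afterwards and independently of it. Lemma \ref{lem:lyap} gives rough bounds in terms of a function $\W$ and constants $k,C_1$. Lemma \ref{lem:flux} computes the escape probability for one special initial distribution $\mu_*$. Lemma \ref{lem:shift} compares different initial distributions. We put
\[
T_0=\delta^{-k-2},\qquad m=k+3 .
\]

\begin{proof}[Proof of Theorem \ref{thm}]
Fix a constant $M\ge4(1+C_1)$ such that $\W\le M$ whenever $|w|\le\sqrt\epsilon$. Let $\mathcal C$ be the set of probability measures $\mu$ on $\U_a$ with $\mu(\W)\le M$.

\emph{A single time window.} Let $\mu\in\mathcal C$ and $t\in[T_0,2T_0]$, and let $\ell=O(1/\delta)$ be as in Lemma \ref{lem:shift}. By \eqref{rough}, Lemma \ref{lem:flux} and \eqref{size},
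\[
\PP_\mu(\tau\le\ell)+\PP_{\mu_*}(\tau\le\ell)+e^{-V_a/\epsilon}\le C\delta^{-k-1}\Lambda\le C\delta\Lambda t .
\]
Apply Lemma \ref{lem:shift} to the pair $(\mu,\mu_*)$ at time $t$, and to the pair $(\mu_*,\mu)$ at time $t-\ell$. Since $t\pm\ell=(1+O(\delta))t$, Lemma \ref{lem:flux} yields
\begin{equation}\label{window}
\PP_\mu(\tau\le t)=(1+O(\delta))\Lambda t,\qquad
\PP_\mu(\tau\le t,\,X_\tau\in E)=\big(\nu(E)+O(\sqrt\delta)\big)\PP_\mu(\tau\le t).
\end{equation}
By \eqref{size} we have $\Lambda t\le\delta$, so that
\begin{equation}\label{window2}
\PP_\mu(\tau>t)=\exp\{-(1+O(\delta))\Lambda t\}\ge\tfrac12 .
\end{equation}
By \eqref{return}, the law $\mu'$ of $X_t$ conditioned on $\tau>t$ satisfies $\mu'(\W)\le2(e^{-t}M+C_1)\le M$. Thus $\mu'\in\mathcal C$.

\emph{Iteration.} Every $T\ge T_0$ is a sum of numbers in $[T_0,2T_0]$. The Markov property and \eqref{window2} give
\begin{equation}\label{iter}
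\PP_\mu(\tau>T)=\exp\{-(1+O(\delta))\Lambda T\},\qquad\mu\in\mathcal C,\quad T\ge T_0,
\end{equation}
and the conditional law at time $T$ again belongs to $\mathcal C$. In particular $\tau<\infty$ almost surely. Summing the second part of \eqref{window} over consecutive windows gives
\begin{equation}\label{iter2}
\PP_\mu(X_\tau\in E)=\nu(E)+O(\sqrt\delta),\qquad\mu\in\mathcal C .
\end{equation}
If $|w_0|\le\sqrt\epsilon$, the initial point mass lies in $\mathcal C$, and \eqref{iter} is statement (i) with $q=0$.

\emph{General initial conditions.} Let $|w_0|\le a/2$. On $\U_a$ we have $\W\le e^{\ell_0}$ for some $\ell_0=C/\delta$. Put $q=\PP(\tau\le\ell_0)$. By \eqref{layer}, $q\le e^{-c/\delta}\le1/2$. By \eqref{return}, the mean of $\W(X_{\ell_0})$ conditioned on $\tau>\ell_0$ is at most $2(1+C_1)$, so the conditional law lies in $\mathcal C$. If $T\ge\delta^{-m}$, then $T-\ell_0\ge T_0$ and $T-\ell_0=(1+O(\delta))T$. Hence \eqref{iter} gives (i), and \eqref{iter2} gives (iii). Finally, (ii) follows by integrating $\PP(\tau>T)$ over $T$, since $\Lambda\delta^{-m}\le\delta$.
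\end{proof}

\begin{lemma}\label{lem:lyap}
There are an integer $k\ge1$ and constants $C_1,\kappa>0$ with the following properties. Put $\W=e^{V/\epsilon}(1+U/\epsilon)^{-k}$. For every probability measure $\mu$ on $\U_a$, every $x=(\theta,w)\in\U_a$ and every $t\ge0$,
\begin{align}
\PP_\mu(\tau\le t)&\le C\delta^{-k}e^{-V_a/\epsilon}\big(\mu(\W)+t\big),\label{rough}\\
\E_\mu[\W(X_t);\,\tau>t]&\le e^{-t}\mu(\W)+C_1,\label{return}\\
\PP_x(\tau\le t)&\le e^{-\kappa(a^2-|w|^2)/\epsilon}+Cte^{-\kappa/\delta}.\label{layer}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{conj} with $S=V$ and $\phi=(1+U/\epsilon)^{-k}$. Since $Y\cdot\nabla U\ge bU$ and $|\nabla U|^2\le CU$,
\[
\frac{Y\cdot\nabla\phi}{\phi}\le-\frac{kbU}{\epsilon+U},\qquad
\epsilon\,\frac{|\nabla\phi|+\norm{\nabla^2\phi}}{\phi}\le\frac{C_k\,\epsilon}{\epsilon+U}.
\]
Therefore $L\W/\W\le C_0-kb+C_k'\epsilon/(\epsilon+U)$, where $C_0=\sup(g\cdot\nabla V+\frac12D:\nabla^2V)$ does not depend on $k$. Choose $k$ with $kb\ge C_0+2$. Then $L\W\le-\W$ where $U\ge C_k'\epsilon$. On the complementary set, $\W$ is bounded and $L\W$ is bounded above. So $L\W\le-\W+C_1$ on $\U_a$. Ito's lemma for $e^t\W(X_t)$, stopped at $\tau$, gives \eqref{return}. Also $\E_\mu\W(X_{t\wedge\tau})\le\mu(\W)+C_1t$, while $\W\ge c\,\delta^ke^{V_a/\epsilon}$ on $\partial\U_a$. This gives \eqref{rough}.

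Next let $\W_0=e^{\kappa|w|^2/\epsilon}$, with $4\kappa\sup\norm{D_\perp}\le b$. From $w\cdot f_\perp\le-\frac b2|w|^2$ we obtain $L\W_0\le(C-\kappa b|w|^2/2\epsilon)\W_0\le C'$. The same stopping argument gives \eqref{layer}.
\end{proof}

In the next lemma we use the coordinates $(\theta,z)$ of \eqref{scaled}. Define
\[
\rho=(2\pi\delta)^{-n/2}\tilde Ke^{-\tilde V/\delta},\qquad\tilde K=\sum_{j=0}^{k+2}\epsilon^jK_j(\theta,az).
\]
The function $\tilde K$ is bounded above and below by positive constants. By \eqref{resid}, Laplace's method with \eqref{K}, and \eqref{Lambda2},
\begin{equation}\label{rho}
|L^*\rho|\le C\delta^{k+3}\rho,\qquad\int_\Omega\rho=1+O(\delta),\qquad\int_{\partial\Omega}\rho\,dS\le C\Lambda .
\end{equation}
Let $\mu_*$ be the probability measure on $\Omega$ with density proportional to $\rho$.

\begin{lemma}\label{lem:flux}
For $1\le t\le3T_0$ and every Borel set $E\subset\partial\Omega$,
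\[
\PP_{\mu_*}(\tau\le t)=(1+O(\delta))\Lambda t,\qquad
\PP_{\mu_*}(\tau\le t,\,X_\tau\in E)=\big(\nu(E)+O(\sqrt\delta)\big)\Lambda t .
\]
\end{lemma}

\begin{proof}
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$, and put
\[
\mathcal P_t\phi(x)=\E_x[\phi(X_t);\tau>t],\qquad h_t^\phi(x)=\E_x[\phi(X_\tau);\tau\le t],\qquad h_t(x)=\PP_x(\tau\le t).
\]

\emph{Step 1: an exact identity.} Let $\psi$ be smooth on $\bar\Omega$ and zero on $\partial\Omega$. We claim that for bounded measurable $\phi$ on $\partial\Omega$,
\begin{equation}\label{identity}
\langle\psi,h_t^\phi\rangle=t\int_{\partial\Omega}J\phi\,dS+\int_0^t\langle L^*\psi,h_s^\phi\rangle\,ds,\qquad J=-\tfrac\delta2\,\nn\cdot\tilde D\nabla\psi .
\end{equation}
Only the stopped process is involved, so we may extend the coefficients to $\Sc\times\R^n$ with compact support. Write $L^*=\hat L+\hat c$, where $\hat L$ generates a diffusion $\hat X$ and $\hat c=L^*1$. The semigroup of $X$, and the Feynman--Kac semigroup of $\hat X$ with potential $\hat c$, preserve $C_c^\infty$ and solve the Kolmogorov equations for $L$ and $L^*$. Integration by parts shows that they are adjoint to each other.

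Now take a closed tube inside $\Omega$, and insert multiplication by its indicator at each of the times $it/2^j$, $0\le i\le2^j$. The two resulting operators are still adjoint. Let $j\to\infty$, and then let the closed tube increase to $\Omega$. By continuity of paths, the adjoint of $\mathcal P_t$ is
\[
\hat{\mathcal P}_t\psi(x)=\E_x\Big[\psi(\hat X_t)\exp\Big(\int_0^t\hat c(\hat X_s)\,ds\Big);\,\hat\tau>t\Big],
\]
where $\hat\tau$ is the exit time of $\hat X$ from $\Omega$. Since $\psi$ vanishes on $\partial\Omega$, Ito's lemma gives $\hat{\mathcal P}_t\psi=\psi+\int_0^t\hat{\mathcal P}_sL^*\psi\,ds$. Consequently, for every bounded measurable $\zeta$ on $\Omega$,
\[
\langle\psi,\mathcal P_t\zeta\rangle=\langle\psi,\zeta\rangle+\int_0^t\langle L^*\psi,\mathcal P_s\zeta\rangle\,ds .
\]
For $\phi$ smooth on $\bar\Omega$, Dynkin's formula reads $h_t^\phi=\phi-\mathcal P_t\phi+\int_0^t\mathcal P_sL\phi\,ds$. Using the previous display with $\zeta=\phi$ and $\zeta=L\phi$, we find
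\[
\langle\psi,h_t^\phi\rangle=t\big(\langle\psi,L\phi\rangle-\langle L^*\psi,\phi\rangle\big)+\int_0^t\langle L^*\psi,h_s^\phi\rangle\,ds .
\]
By Green's formula the bracket equals $\int_{\partial\Omega}J\phi\,dS$. Both sides of \eqref{identity} are integrals of $\phi$ against finite signed measures on $\partial\Omega$, so the identity extends to bounded measurable $\phi$.

\emph{Step 2: the boundary correction.} Let $\varphi_r$ be the flow of $\tilde f$. Along it, $\frac d{dr}|z|^2\le-b|z|^2$. Hence $(y,r)\mapsto\varphi_r(y)$ is a diffeomorphism from $\partial\Omega\times[0,1]$ onto a collar of the boundary, on which $1-|z|^2\ge cr$. Its derivatives, and those of its inverse, are bounded uniformly in $a\in[0,a_0]$ by compactness. Fix a smooth $\chi:[0,1]\to[0,1]$ that equals $1$ near $0$ and $0$ near $1$. Define
\[
\rho^\flat(\varphi_r(y))=\chi(r)\rho(y),\qquad V^\flat(\varphi_r(y))=\tilde V(y),
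\]
with $\rho^\flat=0$ outside the collar. We apply \eqref{identity} to $\psi=\rho-\rho^\flat$.

Let $p(y)$ be the gradient of $\tilde V|_{\partial\Omega}$ along $\partial\Omega$. By construction, $\tilde f\cdot\nabla V^\flat=0$ and $|\nabla V^\flat|\le C|p(y)|$ at $\varphi_r(y)$. Formula \eqref{conj*}, in the scaled variables and with $S=V^\flat$, therefore gives
\begin{equation}\label{flat}
|L^*\rho^\flat|(\varphi_r(y))\le C\big(1+|p(y)|^2/\delta\big)\rho(y).
\end{equation}
For a tangential vector field $v$ on $\partial\Omega$ with bounded $C^1$ norm, integration by parts on $\partial\Omega$ gives
\begin{equation}\label{parts}
\int_{\partial\Omega}(v\cdot p)\,\rho\,dS=\delta\int_{\partial\Omega}\frac{\dv_{\partial\Omega}(\tilde Kv)}{\tilde K}\,\rho\,dS=O(\delta\Lambda).
\end{equation}
In particular, $\int_{\partial\Omega}|p|^2\rho\,dS=O(\delta\Lambda)$.

By \eqref{layer}, $h_t(\varphi_r(y))\le e^{-cr/\delta}+Cte^{-\kappa/\delta}$. For $t\le3T_0$, the integral of this bound over $r\in[0,1]$ is $O(\delta)$. Combining this with \eqref{rho}, \eqref{flat} and \eqref{parts}, we obtain
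\[
\langle\rho^\flat,h_t\rangle+\langle|L^*\rho^\flat|,h_t\rangle\le C\delta\Lambda .
\]
Moreover $t|L^*\rho|\le C\delta\rho$ by \eqref{rho}. If $|\phi|\le1$ and $s\le t$, then $|h_s^\phi|\le h_t$. Thus \eqref{identity} implies, for $1\le t\le3T_0$,
\begin{equation}\label{almost}
\Big|\langle\rho,h_t^\phi\rangle-t\int_{\partial\Omega}J\phi\,dS\Big|\le C\delta\Lambda t+C\delta\langle\rho,h_t\rangle .
\end{equation}

\emph{Step 3: the flux.} Since $\tilde V=V^\flat$ on $\partial\Omega$, we have $\nabla\tilde V=\nabla V^\flat+\eta\nn$ there, for a scalar function $\eta$. Differentiating $\psi$ gives
\[
J=\big(\tfrac12\eta\,\nn\cdot\tilde D\nn+O(\delta)\big)\rho .
\]
The Hamilton--Jacobi equation and $\tilde f\cdot\nabla V^\flat=0$ give
\[
\eta\,\big[\tilde f\cdot\nn+\tfrac12\eta\,\nn\cdot\tilde D\nn+\nn\cdot\tilde D\nabla V^\flat\big]=-\tfrac12\nabla V^\flat\cdot\tilde D\nabla V^\flat=O(|p|^2).
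\]
By \eqref{HJ}, $|\nabla\tilde V|\ge c$ on $\partial\Omega$. So at each boundary point, either $|\eta|$ or $|p|$ is bounded below by a positive constant. The square bracket is bounded, and hence in both cases it is $O(|p|^2)$.

On $\partial\Omega$ we have $\nabla V^\flat=p-(\tilde f\cdot p)\nn/(\tilde f\cdot\nn)$. Thus $\nn\cdot\tilde D\nabla V^\flat=v\cdot p$ for a smooth tangential field $v$, and
\[
J=\big(|\tilde f\cdot\nn|-v\cdot p+O(|p|^2+\delta)\big)\rho .
\]
Note also that $\tilde K=(1+O(\delta))K$. From \eqref{Lambda2}, \eqref{parts} and the Cauchy--Schwarz inequality, we conclude that
\[
\int_{\partial\Omega}J\,dS=(1+O(\delta))\Lambda,\qquad\int_EJ\,dS=\big(\nu(E)+O(\sqrt\delta)\big)\Lambda .
\]
Taking $\phi=1$ in \eqref{almost} gives $\langle\rho,h_t\rangle=(1+O(\delta))\Lambda t$. Taking $\phi=\mathbf 1_E$ then gives the second estimate. Dividing by $\int_\Omega\rho=1+O(\delta)$ completes the proof.
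\end{proof}

The last lemma is a shift-coupling estimate in the sense of \cite{AT}. We return to the coordinates $(\theta,w)$, and write $\norm{\mu-\mu'}=\sup_E|\mu(E)-\mu'(E)|$.

\begin{lemma}\label{lem:shift}
There is $\ell\in[1,C/\delta]$ such that for all probability measures $\mu,\mu'$ on $\U_a$, all $t\ge0$ and all Borel sets $E\subset\partial\U_a$,
\[
\PP_\mu(\tau\le t,\,X_\tau\in E)\le\PP_{\mu'}(\tau\le t+\ell,\,X_\tau\in E)+\PP_\mu(\tau\le\ell)+\PP_{\mu'}(\tau\le\ell)+e^{-V_a/\epsilon}.
\]
\end{lemma}

\begin{proof}
Take a smooth cutoff $\chi(w)\in[0,1]$ that equals $1$ for $|w|\le a_1/2$ and is supported in $|w|<a_1$. Replace $f,g,\bar G$ by $\chi f+(1-\chi)(\omega_0,-bw)$, $\chi g$ and $\chi\bar G$. This does not affect the process before $\tau$. The new process is defined on $\Sc\times\R^n$ for all time, and $L|w|^2\le-b|w|^2+C\epsilon$ everywhere.

\emph{Step 1: sampling at a common phase.} Fix a large integer $j_0$. For $x=(\theta,w)$ with $0\le\theta<2\pi$, put
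\[
t(x)=\frac{2\pi j_0-\theta}{\omega_0},\qquad S=t(x)+\tanh(\sqrt\epsilon\,\xi),
\]
where $\xi$ is an independent standard normal variable. Let $\Pi(x,\cdot)$ be the law of $X_S$ under $\PP_x$. The time $t(x)$ brings every starting point to a phase close to zero. The random perturbation smooths the phase, even if no noise acts on it. With $\mathcal V=|w|^2/\epsilon$ and $j_0$ large enough,
\begin{equation}\label{drift}
\Pi\mathcal V\le\tfrac12\mathcal V+C_2 .
\end{equation}
We claim that there is $\alpha\in(0,1)$ such that, for all small $\epsilon$,
\begin{equation}\label{overlap}
\norm{\Pi(x,\cdot)-\Pi(x',\cdot)}\le1-\alpha\qquad\text{whenever }\mathcal V(x)+\mathcal V(x')\le8C_2 .
\end{equation}

Write $x=(\theta,\sqrt\epsilon y)$ with $|y|^2\le8C_2$, and lift the phase to $\R$. To prove the claim we may cut off $f$ for large $|w|$, since this changes $\Pi(x,\cdot)$ by $o(1)$ in total variation, uniformly in $(\theta,y)$. By Brownian scaling, $X_S$ has the law of $\bar X_1$, where
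\[
d\bar X_s=S\,(f+\epsilon g)(\bar X_s)\,ds+\sqrt{\epsilon S}\,\bar G(\bar X_s)\,dB_s,\qquad\bar X_0=x .
\]
The coefficients and the initial point depend smoothly on $(\sqrt\epsilon,\theta,y,\xi)$, and $\bar X_1=(2\pi j_0,0)$ when $\epsilon=0$. We use the following standard fact \cite{Wat}. The solution of an SDE with smooth bounded coefficients and bounded derivatives, depending smoothly on parameters, is a smooth function of those parameters with values in each Malliavin--Sobolev space $\mathbb D^{2,p}$, $1<p<\infty$. Here we regard $\xi$ as a further Gaussian coordinate. It follows that
\[
Z^\epsilon=\epsilon^{-1/2}\big(\bar X_1-(2\pi j_0,0)\big)\longrightarrow Z^0\quad\text{in }\mathbb D^{2,p},
\]
uniformly in $(\theta,y)$. The limit $Z^0$ is affine in $(B,\xi)$. It is the sum of $(\omega_0\xi,0)$ and an independent Gaussian vector, namely the value at time $t(x)$ of the SDE linearized along the cycle and started from $(0,y)$.

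The transverse block of the covariance of this vector is the integral \eqref{Sigma} for $\Sigma(0)$, truncated at $t(x)$. By (H2) it is positive definite for large $j_0$. Adding the independent vector $(\omega_0\xi,0)$ makes the full covariance positive definite. So the laws of $Z^0$ form a compact family of nondegenerate Gaussians, and any two of them are at distance at most $1-2\alpha$, for some $\alpha>0$.

It remains to show that the law of $Z^\epsilon$ approaches that of $Z^0$ in total variation, uniformly in $(\theta,y)$. This is an instance of a known principle \cite{ABP}, and we give the argument. By compactness it suffices to treat sequences $\epsilon_i\to0$ and $(\theta_i,y_i)\to(\theta,y)$. Write the limit as $z_0+R\zeta$, where $R$ is invertible and $\zeta$ is a standard normal vector in $\R^d$ that is linear in $(B,\xi)$. Split the Gaussian space into $\zeta$ and an independent complement $\omega'$, and take $p>d$. By Fubini's theorem, along a subsequence and for almost every $\omega'$, the maps $\zeta\mapsto Z^{\epsilon_i}(\zeta,\omega')$ converge to $z_0+R\zeta$ in $W^{2,p}_{\rm loc}$, and hence in $C^1_{\rm loc}$. On each ball they are eventually diffeomorphisms. The change of variables formula then shows that the conditional laws converge in total variation. Integrating over $\omega'$ proves \eqref{overlap}.

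\emph{Step 2: contraction.} We follow the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. Put $\gamma=\alpha/4C_2$ and $\mathsf d(x,x')=\mathbf 1_{x\ne x'}(1+\gamma v)$, where $v=\mathcal V(x)+\mathcal V(x')$. Couple $\Pi(x,\cdot)$ and $\Pi(x',\cdot)$ maximally. By \eqref{drift}, for $x\ne x'$ the mean of $\mathsf d$ after one step is at most
\[
\norm{\Pi(x,\cdot)-\Pi(x',\cdot)}+\gamma(v/2+2C_2).
\]
If $v\le8C_2$, this is at most $(1-\alpha/2)(1+\gamma v)$ by \eqref{overlap}. If $v>8C_2$, it is at most $1+\frac34\gamma v\le\frac{1+3\alpha/2}{1+2\alpha}(1+\gamma v)$. Hence the mean of $\mathsf d$ contracts at each step by a fixed factor $\varrho<1$. Since $\mathcal V\le1/\delta$ on $\U_a$,
\[
\norm{\mu\Pi^j-\mu'\Pi^j}\le\varrho^j(1+2\gamma/\delta).
\]
As $V_a/\epsilon\le C/\delta$, we can choose $j\le C/\delta$ so that the right side is at most $e^{-V_a/\epsilon}$.

\emph{Step 3: comparison.} The measure $\mu\Pi^j$ is the law of $X$ at the sum of $j$ successive sampling times. This sum is a stopping time for the filtration enlarged by the variables $\xi$, and it is at most $\ell=j(2\pi j_0/\omega_0+1)$. Outside the event $\{\tau\le\ell\}$, the first exit occurs after this stopping time. The strong Markov property therefore gives
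\begin{align*}
\PP_\mu(\tau\le t,\,X_\tau\in E)&\le\PP_\mu(\tau\le\ell)+\PP_{\mu\Pi^j}(\tau\le t,\,X_\tau\in E),\\
\PP_{\mu'\Pi^j}(\tau\le t,\,X_\tau\in E)&\le\PP_{\mu'}(\tau\le\ell)+\PP_{\mu'}(\tau\le t+\ell,\,X_\tau\in E).
\end{align*}
Together with Step 2, these inequalities prove the lemma.
\end{proof}

\section{Proofs of Corollary \ref{cor} and Proposition \ref{prop:any}}

\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{Lambda2} we have $\tilde f\cdot\nn=z\cdot Az+O(a)$, $K(\theta,az)=K(\theta,0)+O(a)$ and $\tilde V/\delta=z\cdot\Sigma^{-1}z/2\delta+O(a^3/\epsilon)$. Since $a\le a^3/\epsilon$, this proves (i).

For (ii), note that at $a=0$ the function $\tilde V|_{\partial\Omega}=\frac12z\cdot\Sigma^{-1}(\theta)z$ has exactly two global minimizers, $(\theta_*,\pm e)$. At each of them, its Hessian along the sphere has eigenvalues $\sigma_j(\theta_*)^{-1}-\sigma_*^{-1}$, $j\ge2$. The Schur complement of this block is the second derivative of $\min_z\tilde V=1/2\sigma_1(\theta)$, which equals $|\sigma_1''(\theta_*)|/2\sigma_*^2$. The minimizers are thus nondegenerate, and they continue smoothly in $a$. Outside fixed neighborhoods of them, $\tilde V|_{\partial\Omega}$ exceeds its minimum by a constant for small $a$. Laplace's method applies to \eqref{Lambda2} uniformly in $a$, and its factor $(2\pi\delta)^{n/2}$ cancels the one in front of the integral. At $a=0$ each minimizer contributes the coefficient
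\[
\frac{|e\cdot A(\theta_*)e|}{2\pi\sqrt{\det\Sigma(\theta_*)}}\Big(\frac{|\sigma_1''(\theta_*)|}{2\sigma_*^2}\prod_{j=2}^n\big(\sigma_j(\theta_*)^{-1}-\sigma_*^{-1}\big)\Big)^{-1/2},
\]
which is the stated value of $\mathcal A_\pm(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:any}]
Now $\Psi$ is $C^2$, so \eqref{X} still holds, with $g$ bounded and $D$ Lipschitz. The field $f=(\Phi'+N'w\,|\,N)^{-1}F(\Psi)$ is $C^2$ in $w$, so its expansion in \S2 remains valid, with $A\in C^1$. Choose a smooth periodic symmetric matrix $D^\gamma(\theta)$ with
\[
D_\perp(\theta,0)+b\gamma I\le D^\gamma(\theta)\le D_\perp(\theta,0)+2b\gamma I .
\]
Let $\Sigma_\gamma$ be given by \eqref{Sigma} with $D^\gamma$ in place of $D_\perp$. Then $\Sigma_\gamma\in C^2$ and $0<\Sigma_\gamma\le\Sigma+\gamma I$. For $S=\frac12w\cdot\Sigma_\gamma^{-1}w$, the Lyapunov equation for $\Sigma_\gamma$ gives
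\[
H(x,\nabla S)\le-\tfrac12b\gamma\,|\Sigma_\gamma^{-1}w|^2+O_\gamma(|w|^3)\le-c_\gamma|w|^2\qquad\text{for }|w|\le a_\gamma .
\]
By \eqref{conj}, $Le^{S/\epsilon}\le(C_\gamma'-c_\gamma|w|^2/\epsilon)e^{S/\epsilon}\le C_\gamma$. Hence $\E\,e^{S(X_{T\wedge\tau_a})/\epsilon}\le e^{S(X_0)/\epsilon}+C_\gamma T$. Since $S\ge a^2/2(\sigma_*+\gamma)$ on $\partial\U_a$, the result follows from Markov's inequality.
\end{proof}

\end{document}
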